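\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\lra}{\longrightarrow}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bL}{\mathbb L}
\newcommand{\bM}{\mathbb M}
\newcommand{\bV}{\mathbb V}
\newcommand{\bW}{\mathbb W}
\newcommand{\bH}{\mathbb H}
\newcommand{\BdR}{\mathbb B_{\rm dR}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\hO}{\widehat{\mathcal O}}
\newcommand{\FF}{{\rm FF}}
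\newcommand{\OFF}{\mathcal O_{\rm FF}}
\newcommand{\Fil}{{\rm Fil}}
\newcommand{\DR}{{\rm DR}}
\newcommand{\cEnd}{\mathcal{E}nd}
\newcommand{\cHom}{\mathcal{H}om}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Principle B and a Lefschetz theorem for admissible filtered $F$-isocrystals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

Fix two finite extensions of $\Q_p$: a base field $K$, with residue field $k$, and a field of coefficients $\Lambda$. Let $\cX$ be a smooth, separated and quasi-compact $p$-adic formal scheme over $\cO_K$, with generic fibre $X$. A convergent $F$-isocrystal $\cE$ on $\cX_k$, with an action of $\Lambda$, induces a vector bundle with integrable connection $(E,\nabla)$ on $X$. By a \emph{Hodge filtration} on $E$ we mean a finite, decreasing, $\Lambda$-stable filtration by subbundles which satisfies Griffiths' transversality. The pair $(\cE,\Fil)$ is a \emph{filtered $F$-isocrystal}. It is called \emph{admissible} if it is associated with a crystalline $\cO_\Lambda$-local system on $X$; see \cite{Fa1}, \cite{Br}, \cite{AI} and \cite{GR} for these notions.

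For $\cX=\Spf\cO_K$ the admissible objects are the weakly admissible ones \cite{CF}. In positive dimension it is a basic problem of the relative theory to recognize them. Weak admissibility at all classical points is not enough, for two reasons. The expected local system may fail to exist at some non-classical points \cite{Ha}. If it exists at all points, it may have no lattice \cite{dJ}. In particular admissibility, which is an open condition, is in general not a closed one.

We show that along projective families the situation is much more rigid. There are three results.

\bigskip
\noindent 1) Admissibility propagates from one fibre of a family to the total space, as in Deligne's Principle B.

\begin{theorem}\label{thm:A}
Let $f\colon\cX\to\cS$ be a smooth projective morphism with geometrically connected fibres, where $\cS$ is smooth over $\cO_K$ and connected. Let $(\cE,\Fil)$ be a filtered $F$-isocrystal on $\cX$. Suppose that its restriction to the fibre $\cX_s$ over one classical point $s$ is admissible, with local system $\bL_s$. Assume one of the following:

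a) $f$ has a section along which $(\cE,\Fil)$ is admissible;

b) $\bL_s[1/p]$ is geometrically absolutely irreducible.

\noindent Then $(\cE,\Fil)$ is admissible.
\end{theorem}

\noindent 2) Admissibility on a projective scheme can be tested on a single curve.

\begin{theorem}\label{thm:B}
Let $\cX$ be smooth and projective over $\cO_K$, with geometrically connected fibres of dimension $d$. Let $\cY\subset\cX$ be an intersection of at most $d-1$ relatively ample divisors, and suppose that $\cY$ is smooth over $\cO_K$. A filtered $F$-isocrystal on $\cX$ is admissible if and only if its restriction to $\cY$ is admissible.
\end{theorem}

\noindent 3) The Hodge filtration is the only obstruction to deforming an irreducible crystalline local system together with the variety. This is the counterpart, for local systems, of the $p$-adic variational Hodge problem. Consider a smooth projective scheme over $\cO_K[\![z_1,\ldots,z_m]\!]$ with geometrically connected fibres. Let $f\colon X\to D$ be the associated family over the open unit polydisc, $X_0$ its fibre at the origin and $\widehat X$ the formal completion of $X$ along $X_0$. Let $\bL_0$ be a crystalline $\cO_\Lambda$-local system on $X_0$, associated with $(\cE,\Fil_0)$. The isocrystal $\cE$ induces a connection $(E,\nabla)$ on all of $X$, namely the isomonodromic deformation of the connection of $\bL_0$.

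\begin{theorem}\label{thm:C}
Assume that $\bL_0[1/p]$ is geometrically absolutely irreducible. The following are equivalent:

i) $\Fil_0$ extends to a Hodge filtration of $E|_{\widehat X}$;

ii) up to isogeny, $\bL_0$ extends to $f^{-1}(U)$ for some neighbourhood $U$ of the origin;

iii) up to isogeny, $\bL_0$ extends to a de Rham $\cO_\Lambda$-local system on the whole of $X$, with connection $(E,\nabla)$, which is crystalline with $F$-isocrystal $\cE$ on every classical fibre.
\end{theorem}

These statements put no restriction on $p$, on the ramification of $K$, on the rank, on the Hodge--Tate weights or on the reduction of the local system modulo $p$. Theorem \ref{thm:B} reduces the admissibility problem for projective schemes to the case of curves. We do not give a criterion in that remaining case.

\bigskip
\noindent The closest earlier results known to us are the following.

i) Kedlaya and Liu \cite{KL} proved that the admissible locus is open. From this one obtains the conclusion of Theorem \ref{thm:A} over some unspecified neighbourhood of $s$. The new point here is closedness.

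ii) For $K$ unramified and weights in $[0,p-2]$, Faltings \cite{Fa1} constructs local systems from strongly divisible lattices. Within this range Krishnamoorthy, Yang and Zuo developed a deformation theory \cite{KYZ2} and proved Lefschetz theorems \cite{KYZ1}, modelled on a theorem of Simpson \cite[Cor.~4.3]{Si}. They start from a representation or a Higgs bundle on the ambient scheme, rather than from an $F$-isocrystal, so their statements are not special cases of ours. They need the rank $N$ to satisfy $N^2<p-\dim X$, and they need irreducibility, respectively stability, modulo $p$.

iii) The rigidity theorem of Liu and Zhu \cite{LZ} and the pointwise criterion of Guo and Yang \cite{GY} establish properties of a local system which is given on all of $X$. In our theorems the local system has to be constructed. Lam and Litt \cite[\S14]{LL} have proposed variational principles, of the same shape as Theorem \ref{thm:A}, for the properties expected to characterize local systems of geometric origin.

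\bigskip
\noindent In chapter 2 we prove versions of Theorems \ref{thm:A} and \ref{thm:B} for an arbitrary vector bundle $\cV$ on the relative Fargues--Fontaine curve. These need no formal model and no de Rham condition. The argument has three parts.

\medskip
\noindent a) The local system on the given fibre extends to a local system $\bW$ after base change to the universal pro-finite \'etale cover of the base.

\medskip
\noindent b) By the finiteness theorem for the cohomology of period sheaves (\cite{ALBM}, \cite{LNRZ}), the non-zero maps from $\bW$ to $\cV$ on the fibres, taken up to scalars, form a space which is proper over the base. This way of producing closed sets is taken from the proof of semicontinuity of slopes in \cite[\S II.2]{FS}.

\medskip
\noindent c) A limit of isomorphisms in this space cannot degenerate. The reason is a Schur lemma for period sheaves on a projective variety, Proposition \ref{prop:schur}. We prove it by elementary modifications in the manner of Langton \cite{La}, followed by a maximum principle.

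\medskip
\noindent Chapter 3 translates these results to filtered $F$-isocrystals and proves Theorem \ref{thm:C}.

\section{Bundles on the relative Fargues--Fontaine curve}

\subsection{Notations}

In this chapter $K$ may be any complete non-archimedean extension of $\Q_p$. Rigid spaces and perfectoid spaces are viewed as diamonds \cite{Sc2}. The letter $C$ denotes a complete algebraically closed extension of $K$. A geometric point is a map from some $\Spa(C,C^+)$, and $C^+=\cO_C$ unless $C^+$ is displayed. We write $\pi_1$ for the profinite group classifying finite \'etale covers. A \emph{family} is a smooth morphism of rigid spaces, projective locally on the base, with geometrically connected fibres.

We use the following consequence of the Riemann extension theorem \cite{Lu}.

\medskip
\noindent (R) If $U$ is a connected normal rigid space and $U^\circ$ is the complement of a nowhere dense closed analytic subset, then $U^\circ$ is connected. Applying this to covers, $\pi_1(U^\circ)\to\pi_1(U)$ is surjective.

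\subsubsection{FF-bundles and local systems}\label{sec:FF}

For an affinoid perfectoid space $P$ let $\FF_P$ be the Fargues--Fontaine curve of its tilt, over $\Q_p$. An \emph{FF-bundle} $\cV$ on a diamond $X$ assigns to every affinoid perfectoid $P\to X$ a finite locally free $\OFF\otimes_{\Q_p}\Lambda$-module on $\FF_P$, compatibly with pull-back. Ranks are taken over $\OFF\otimes\Lambda$. Determinants and degrees always refer to the underlying $\OFF$-module. At a geometric point $x$ we get a vector bundle $\cV_x$ on the integral curve $\FF_C\otimes_{\Q_p}\Lambda$.

\begin{theorem}[{\cite{KL}; \cite[II.2.19, II.2.20]{FS}}]\label{thm:KL}
The degree of $\cV_x$ is locally constant on $X$, and the set of points where $\cV_x$ is trivial is open. The functor $\bV\mapsto\bV\otimes_{\Q_p}\OFF$ is an equivalence from pro-\'etale $\Lambda$-local systems to the FF-bundles which are trivial at all geometric points.
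\end{theorem}

\begin{definition}
An FF-bundle is \emph{admissible} if it is isomorphic to $\bV\otimes\OFF$, where $\bV=\bL[1/p]$ for an $\cO_\Lambda$-local system $\bL$. We call such an $\bL$ a \emph{lattice} in $\bV$.
\end{definition}

The lattices in a $\Lambda$-local system form an \'etale sheaf of sets, which has sections \'etale locally.

\begin{lemma}\label{lemma:basic}
(1) Let $X$ be a cofiltered limit of quasi-compact and quasi-separated rigid spaces $X_i$ over $X_0$. An FF-bundle on $X_0$ which becomes admissible on $X$ is admissible on some $X_i$.

(2) Let $\alpha$ be a map between FF-bundles of equal rank and of degree $0$ on a connected diamond. If $\alpha_x$ is injective at one geometric point $x$, then $\alpha$ is an isomorphism.
\end{lemma}

\begin{proof}
(1) The loci where the bundle is not trivial are closed in the spectral spaces $|X_i|$, and their limit is empty. Hence one of them is empty, and the bundle comes from a local system on that $X_i$. Sections of the sheaf of lattices commute with the limit by \cite[Prop.~14.9]{Sc2}.

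(2) By Theorem \ref{thm:KL}, $\det\alpha$ comes from a map of $\Q_p$-local systems of rank one. This map is non-zero at $x$, hence is an isomorphism.
\end{proof}

\subsubsection{Spaces of sections}\label{sec:sections}

Let $T$ be affinoid perfectoid and let $f\colon X\to T$ be a base change of a family. For an FF-bundle $\cW$ on $X$ let $B(\cW)$ be the $v$-sheaf $T'\mapsto {\rm H}^0(X_{T'},\cW)$ over $T$.

\begin{proposition}\label{prop:proper}
(1) The sheaf $B(\cW)$ is partially proper over $T$, and the quotient $\bigl(B(\cW)\smallsetminus\{0\}\bigr)/\Q_p^\times$ is proper over $T$.

(2) Let $\Spa(C,C^+)\to T$ be a geometric point and let $C'$ be a complete algebraically closed extension of $C$. If $B(\cW)(C')$ has finite dimension over $\Q_p$, then it equals $B(\cW)(C,C^+)$.
\end{proposition}

\begin{proof}
We use three known results.

\smallskip
-- For $f$ smooth and proper, ${\rm R}f_*\cW$ is a perfect complex $\cK$ on $\FF_T$, whose formation commutes with base change in $T$. See \cite{ALBM}, and the theorem ``Duality on the curve'' in \cite[\S1.3]{LNRZ}.

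-- A perfect complex on $\FF_T$ is represented by a bounded complex of vector bundles \cite[\S2]{ALB}.

-- For a vector bundle $\cF$ on $\FF_T$, the sheaf ${\rm BC}(\cF)\colon T'\mapsto{\rm H}^0(\FF_{T'},\cF)$ is partially proper over $T$, and $({\rm BC}(\cF)\smallsetminus\{0\})/\Q_p^\times$ is proper over $T$ \cite[Prop.~II.2.16]{FS}.

\smallskip
Over a geometric point of $T$, the complex $\cK$ has no cohomology in negative degrees. Its cohomology in degree $0$ is torsion free, because a local equation of a classical point of $\FF_C$ remains a non-zero-divisor on $\FF_P$ for every perfectoid $P$ over $C$. Thus $\cK$ has tor-amplitude in non-negative degrees, and we may represent it by a complex of vector bundles $\cF^0\to\cF^1\to\cdots$. Then $B(\cW)$ is the kernel of ${\rm BC}(\cF^0)\to{\rm BC}(\cF^1)$. It is closed in ${\rm BC}(\cF^0)$ since the target is separated. This proves (1).

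For (2), let $\cF$ be the kernel of $\cF^0\to\cF^1$ on $\FF_C$. Then $B(\cW)(C')={\rm H}^0(\FF_{C'},\cF)$. By the classification of vector bundles \cite{FF}, $\cF$ is a sum of bundles $\cO(\lambda)$. Finite dimensionality excludes $\lambda>0$. For $\lambda\le0$ the space of sections does not depend on $C'$. Independence of $C^+$ follows from partial properness.
\end{proof}

\subsubsection{Universal covers}\label{sec:covers}

For a connected pointed rigid space $S$ let $\widetilde S$ be the limit of its pointed connected finite \'etale covers $S'$. If $S$ is affinoid, then $\widetilde S$ is a connected affinoid perfectoid space, and $\varinjlim\cO(S')$ has dense image in $\cO(\widetilde S)$ \cite[\S10.1]{SW}.

\begin{lemma}\label{lemma:pi1}
Let $X\to S$ be a family over a connected affinoid, and suppose that it is projective and has a section.

(1) If $\Pi$ is the fundamental group of a geometric fibre, then $\pi_1(X)=\Pi\rtimes\pi_1(S)$.

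(2) For every geometric point $w$ of $\widetilde S$, restriction from $X_{\widetilde S}$ to $X_w$ is an equivalence on $\cO_\Lambda$-local systems.
\end{lemma}

\begin{proof}
By relative GAGA \cite{Ko}, the space $X$ and its finite \'etale covers are algebraic over $\cO(S)$. So (1) is the homotopy sequence of a smooth proper morphism with a section in characteristic $0$ \cite[XIII.4.3, 4.4]{SGA1}. Finite \'etale covers of $X_{\widetilde S}=\varprojlim X_{S'}$, and maps between them, come from a finite level \cite[Prop.~11.23]{Sc2}. Hence $\pi_1(X_{\widetilde S})=\bigcap_{S'}\pi_1(X_{S'})=\Pi$, which gives (2).
\end{proof}

\subsection{A Schur lemma for period sheaves}

\subsubsection{Line bundles on a curve}\label{sec:line}

Let $X$ be a smooth projective connected curve over $C$. A \emph{$v$-bundle} is a finite locally free module over the structure sheaf $\hO$ of the $v$-site of $X$. We fix Fontaine's element $t=\log[\varepsilon]$, so that $\BdR^+/t=\hO$. The sequence
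\begin{equation}\label{eq:kummer}
0\lra\Z_p(1)\lra\hO^{\flat\times}\lra\hO^\times\lra0
\end{equation}
attaches to a $v$-line bundle $L$ a class $\deg L\in{\rm H}^2(X,\Z_p(1))=\Z_p$. For an analytic line bundle this is the usual degree. The degree of a $v$-bundle is that of its determinant.

By \cite[Thm.~1.3 and its proof]{He1}, every $v$-line bundle is the tensor product of an analytic one and of the $v$-line bundle of a continuous character $\pi_1(X)\to1+\mathfrak m_C$. These characters form a $p$-divisible group, so they have degree $0$. In particular all degrees are integers.

\begin{lemma}\label{lemma:line}
Let $L$ and $L'$ be $v$-line bundles on $X$.

(1) If there is a non-zero map $L\to L'$, then $\deg L\le\deg L'$. If the degrees are equal, the map is an isomorphism.

(2) If $L$ lifts to an invertible $\BdR^+/t^2$-module, then $\deg L=0$.

(3) If $\deg L=0$, then a non-zero element of ${\rm H}^0(\widetilde X,L)$ vanishes nowhere. In particular ${\rm H}^0(\widetilde X,\hO)=C$.
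\end{lemma}

\begin{proof}
(1) A $v$-line bundle with a non-zero global section is analytic \cite[Cor.~1.6]{He1}. Apply this to $L^{-1}\otimes L'$.

\smallskip
(2) The Teichm\"uller lift maps the sequence (\ref{eq:kummer}) to
\[0\lra\hO(1)\lra(\BdR^+/t^2)^\times\lra\hO^\times\lra0,\]
since $[\varepsilon]\equiv1+t$ modulo $t^2$. The obstruction to lifting $L$ is therefore the image of $\deg L$ under ${\rm H}^2(X,\Z_p(1))\to{\rm H}^2(X,\hO(1))$. This map is injective by the primitive comparison theorem \cite[Thm.~5.1]{Sc1}.

\smallskip
(3) Characters become trivial on $\widetilde X$, so we may assume that $L$ is analytic. We use potential theory on Berkovich curves \cite[Ch.~3]{Th}. As $\deg L=0$, there is a continuous metric on $L$ such that $\log\|e\|$ is harmonic for every local generator $e$. Let $s\in{\rm H}^0(\widetilde X,L)$. Then $\|s\|$ is a continuous function on the limit of the Berkovich spaces of the connected finite \'etale covers of $X$. For a Berkovich point $x$ of $X$ put
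\[m(x):=\max\bigl\{\|s(\tilde x)\| : \tilde x\in\widetilde X\text{ above }x\bigr\}.\]
We claim that $m$ is constant.

Let $U\subset X$ be a connected affinoid and choose a lift $\widetilde U\to\widetilde X$. The sections $gs|_{\widetilde U}$, for $g\in\pi_1(X)$, form a compact set. Each of them is a uniform limit of sections $s'$ of $L$ on finite \'etale covers $U'$ of $U$. If $a_j\in{\rm H}^0(U,L^j)$ are the coefficients of the characteristic polynomial of such an $s'$, then
\[\max_{x'\mapsto x}\|s'(x')\|=\max_j\|a_j(x)\|^{1/j}.\]
Thus $m|_U$ is a uniform limit of finite maxima of functions $\|a\|^{1/j}$ with $a\in{\rm H}^0(U,L^j)$. It follows that $\log\max(m,\epsilon)$ is subharmonic on the interior of $U$, for every $\epsilon>0$. These interiors cover the compact connected curve $X$. By the maximum principle $\max(m,\epsilon)$ is constant, and the claim follows.

The same argument applies to every connected finite \'etale cover $X'$ of $X$. So the closed set on which $\|s\|$ attains its maximum meets every fibre of every map $\widetilde X\to X'$. It is therefore dense, and $\|s\|$ is constant. For the last assertion, subtract from a function its value at a $C$-point of $\widetilde X$.
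\end{proof}

The $p$-adic Simpson correspondence (\cite{Fa2}, \cite[Thm.~1.1]{He2}) is a rank-preserving exact tensor equivalence from Higgs bundles on $X$ to $v$-bundles. On a curve, the image of a map of Higgs bundles and the saturation of this image are again Higgs bundles. Consequently every map $u\colon A\to A'$ of $v$-bundles has a functorial factorization
\begin{equation}\label{eq:factor}
A\lra I\lra Q\lra A'
\end{equation}
in which $I$ is a quotient bundle of $A$, $Q$ is a subbundle of $A'$ of the same rank as $I$, and $I\to Q$ has non-zero determinant.

\subsubsection{Maps out of an irreducible local system}

\begin{proposition}\label{prop:schur}
Let $X$ be smooth, projective and connected over $C$. Let $\bV$ be an absolutely irreducible $\Lambda$-local system on $X$ which has a lattice, and let $\cV$ be any FF-bundle on $X$. If $\alpha\colon\bV\otimes\OFF\to\cV$ is non-zero, then $\alpha_x$ is injective for every $x\in X(C)$.
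\end{proposition}

\begin{proof}
Fix an embedding $\iota\colon\Lambda\to C$. It lifts uniquely to $B_{\rm dR}^+(C)$. Complete along the divisor of the Fargues--Fontaine curve defined by the untilt, and take the $\iota$-component. We obtain a map of finite locally free $\BdR^+$-modules
\[\hat\alpha\colon\ \bM':=\bV\otimes_{\Lambda,\iota}\BdR^+\lra\bM.\]
The curve attached to a geometric point $x$ is integral. So $\alpha_x$ is non-zero, respectively injective, if and only if $\hat\alpha_x$ is.

\medskip
{\it Step 1: Reduction to curves.} Since $\alpha\ne0$, there is a largest $n$ with $\hat\alpha(\bM')\subset t^n\bM$. The induced map of $v$-bundles $\bM'/t\to t^n\bM/t^{n+1}\bM$ is non-zero on a non-empty open subset of $X$. Hence $\alpha_{x_0}\neq0$ for some $x_0\in X(C)$.

The case $\dim X=0$ is trivial. Otherwise, by Bertini's theorem, $x_0$ and $x$ lie on a smooth curve which is a complete intersection of very ample divisors. The restriction of $\bV$ to this curve is absolutely irreducible, by the Lefschetz theorem for $\pi_1$. So we may assume that $X$ is a curve.

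\medskip
{\it Step 2: Elementary modifications.} Put $A:=\bM'/t$. We define locally free submodules $\bM=\bM_0\supset\bM_1\supset\cdots$, all containing $\hat\alpha(\bM')$. Given $\bM_n$, let $u_n\colon A\to\bM_n/t$ be the map induced by $\hat\alpha$, and let $A\to I_n\to Q_n\to\bM_n/t$ be its factorization (\ref{eq:factor}). Define $\bM_{n+1}$ to be the inverse image of $Q_n$ in $\bM_n$.

There is a natural surjection $q_n\colon\bM_{n+1}/t\to Q_n$, and $q_nu_{n+1}=u_n$. So $I_{n+1}$ surjects onto $I_n$. The ranks of the $I_n$ are bounded by that of $A$, hence for $n$ large $I_n=I$ is independent of $n$. Let $h$ be its rank. We have $h\ge1$, since otherwise $\bM_n=t^n\bM$ for all $n$ and $\hat\alpha=0$.

For $n$ large the maps $I\to Q_{n+1}\to Q_n$ have non-zero determinants. Lemma \ref{lemma:line}(1) gives
\[\deg I\le\deg Q_{n+1}\le\deg Q_n .\]
The degrees are integers, so we can fix a large $n$ for which $Q_{n+1}\to Q_n$ is an isomorphism.

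Locally, lift a basis of $Q_{n+1}$ to elements $e_1,\ldots,e_h$ of $\bM_{n+1}$. They give a basis of $Q_n$, so they extend to a basis $e_1,\ldots,e_l$ of $\bM_n$. By construction
\[\bM_{n+j}=\langle e_1,\ldots,e_h,\ t^je_{h+1},\ldots,t^je_l\rangle\qquad(j=1,2).\]
Thus the image of $\bM_{n+2}$ in $\bM_n/t^2$ is a locally free $\BdR^+/t^2$-module lifting $Q:=Q_n$. By Lemma \ref{lemma:line}(2), $\deg Q=0$.

\medskip
{\it Step 3: Conclusion.} Let $V$ be the irreducible representation of $\pi_1(X)$ over $C$ defined by $\bV$ and $\iota$. On $\widetilde X$ we have $A=V\otimes_C\hO$. So $u_n$ gives an equivariant map $u\colon V\to{\rm H}^0(\widetilde X,Q)$.

The map $\bigwedge^hA\to\det Q$ is non-zero. Hence there are $v_1,\ldots,v_h\in V$ with $u(v_1)\wedge\cdots\wedge u(v_h)\ne0$. By Lemma \ref{lemma:line}(3) the sections $u(v_i)$ form a basis of $Q$ on $\widetilde X$, and ${\rm H}^0(\widetilde X,Q)$ has dimension $h$. So $u$ is surjective. It is injective because $V$ is irreducible.

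Therefore $u_n$ identifies $A$ with the subbundle $Q$ of $\bM_n/t$. It follows that $\bM'_x\to(\bM_n)_x$ is a split injection for every $x$. Since $(\bM_n)_x\subset\bM_x$, the map $\hat\alpha_x$ is injective.
\end{proof}

\subsection{Admissibility in families}

\begin{theorem}\label{thm:family}
Let $f\colon X\to S$ be a family over a connected rigid space and let $\cV$ be an FF-bundle on $X$. Suppose that $\cV$ is admissible on one geometric fibre $X_{\bar s}$, with local system $\bV_{\bar s}$. Assume one of the following:

a) $f$ has a section $\sigma$ such that $\sigma^*\cV$ is admissible;

b) $\bV_{\bar s}$ is absolutely irreducible and $\det\cV$ is admissible.

\noindent Then $\cV$ is admissible. In case b) its local system is absolutely irreducible on every geometric fibre.
\end{theorem}

\begin{proof}
As $X$ is connected, $\cV$ has degree $0$ everywhere. In Steps 1 and 2 we assume that $S$ is affinoid, that $f$ is projective and that it has a section $\sigma$. In case a) this is the given section.

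\medskip
{\it Step 1: A closed subset of $S$.} Lift $\bar s$ to $\widetilde S$. By Lemma \ref{lemma:pi1}, $\bV_{\bar s}$ extends to a local system $\bW$ on $X_{\widetilde S}$ which has a lattice. In case b) it is absolutely irreducible on every geometric fibre. Put
\[B:=B\bigl(\cHom_\Lambda(\bW\otimes\OFF,\cV)\bigr),\qquad P:=(B\smallsetminus\{0\})/\Q_p^\times .\]
By Proposition \ref{prop:proper}, $P$ is proper over $\widetilde S$. We define a closed subspace $P'\subset P$ all of whose geometric points are represented by isomorphisms.

In case b) take $P':=P$. A non-zero map on a geometric fibre is an isomorphism by Proposition \ref{prop:schur} and Lemma \ref{lemma:basic}(2).

In case a) let $V$ be the stalk of $\bV_{\bar s}$ at $\sigma(\bar s)$. The local systems underlying $\sigma^*\bW$ and $\sigma^*\cV$ have lattices, so both are constant on $\widetilde S$, with stalk $V$. Restriction to the section gives a map
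\[{\rm ev}\colon B\lra\underline{\End_\Lambda(V)}.\]
Apply Proposition \ref{prop:schur} to the trivial local system of rank one and to the bundle $\cHom_\Lambda(\bW\otimes\OFF,\cV)$ on a geometric fibre. It shows that ${\rm ev}$ sends no non-zero geometric point of $B$ to $0$. So ${\rm ev}$ induces a continuous map from $|P|$ to the profinite set $(\End_\Lambda(V)\smallsetminus\{0\})/\Q_p^\times$. Let $P'$ be the fibre over the class of the identity. Its geometric points are isomorphisms by Lemma \ref{lemma:basic}(2).

In both cases let $G\subset|S|$ be the image of $|P'|$. It contains the image of $\bar s$. It is closed, because $P'\to\widetilde S$ and $\widetilde S\to S$ are proper.

\medskip
{\it Step 2: The set $G$ is open.} Let $y\in G$. Choose a geometric point $\bar y=\Spa(C,C^+)$ centred at $y$, where $C$ is a completed algebraic closure of the residue field of $y$. Lift it to $\widetilde S$ in such a way that $P'\times_{\widetilde S}\bar y$ is non-empty.

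Over some extension $C'$ of $C$ we then have an isomorphism $\alpha$ from $\bW\otimes\OFF$ to $\cV$ which represents a point of $P'$. Hence $B(C')\cong\End(\bW|_{X_{C'}})$ has finite dimension. By Proposition \ref{prop:proper}(2), $\alpha$ is defined over $\bar y$. It is an isomorphism on $X_{\bar y}$ by Lemma \ref{lemma:basic}(2).

The point $\bar y$ is the limit of its connected affinoid \'etale neighbourhoods. By Lemma \ref{lemma:basic}(1) there is one of them, $U$, such that $\cV|_{X_U}$ is admissible. Let $\bV$ be its local system. Let $\widetilde U\to\widetilde S$ be the map of universal covers determined by $\bar y$. By Lemma \ref{lemma:pi1}(2) for $U$, the isomorphism $\alpha$ extends to an isomorphism $\bW\cong\bV$ on $X_{\widetilde U}$. In case a) its value under ${\rm ev}$ is constant, because $\widetilde U$ is connected. So in both cases we get a map $\widetilde U\to P'$ over $S$, and the open image of $U$ lies in $G$.

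Since $S$ is connected, $G=|S|$. We have shown that $\cV$ is admissible \'etale locally on $S$. In case b) we have also shown that it is absolutely irreducible on all geometric fibres.

\medskip
{\it Step 3: An arbitrary base.} Cover $S$ by connected affinoids $S_i$, \'etale over $S$, to which the assumptions of Steps 1 and 2 apply. Call a geometric fibre good if $\cV$ is admissible on it and, in case b), absolutely irreducible. Over each $S_i$, either all geometric fibres are good or none is. As $S$ is connected, all fibres are good. Hence $\cV=\bV\otimes\OFF$ for a local system $\bV$ on $X$, which has lattices \'etale locally on $S$.

\medskip
{\it Step 4: A global lattice.} Let $U$ be a connected affinoid, \'etale over some $S_i$, such that $\bV|_{X_U}$ has a lattice. Then $\bV|_{X_U}$ is a continuous representation $V$ of $\Pi\rtimes\pi_1(U)$. We single out a lattice $V^\circ\subset V$.

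In case a), fix once and for all a lattice in $\sigma^*\bV$ on $S$. Let $V^\circ$ be the smallest $\Pi$-stable lattice containing it. This exists because $\Pi$ is compact.

In case b), fix once and for all a lattice $\delta$ in $\det\bV$ on $X$. Let $V^\circ$ be the sum of all $\Pi$-stable lattices whose determinant is contained in $\delta$. An irreducible representation has only finitely many stable lattices up to homothety, so $V^\circ$ is a lattice.

In both cases $V^\circ$ is stable under $\Pi\rtimes\pi_1(U)$, since $\Pi$ is normal. On every geometric fibre over $U$ the resulting lattice is given by the same recipe, which does not involve $U$. These lattices therefore glue.
\end{proof}

\subsection{The Lefschetz theorem}

\begin{theorem}\label{thm:lefschetz}
Let $X$ be smooth, projective and geometrically connected over $K$. Let $Y$ be the intersection of $c<\dim X$ effective ample divisors. An FF-bundle $\cV$ on $X$ is admissible if and only if $\cV|_Y$ is admissible.
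\end{theorem}

\begin{proof}
Suppose that $\cV|_Y$ is admissible. We first treat the case where $\dim X\ge2$ and $Y$ is a smooth hyperplane section.

Let $K'$ be a complete extension of $K$. Let $Y'\ne Y_{K'}$ be another smooth hyperplane section of $X_{K'}$, and suppose that $Y_{K'}\cap Y'$ has a $K'$-point $b$. The smooth members of the pencil spanned by $Y_{K'}$ and $Y'$ form a family $X'\to S$, where $S$ is Zariski open in $\mathbb P^1_{K'}$. The point $b$ defines a section. Along this section $\cV$ is pulled back from $b\in Y$, so it is admissible. By Theorem \ref{thm:family} a), the pull-back of $\cV$ to $X'$ is admissible.

We apply this twice. First take $K'=C$ and any $x\in X(C)$. By Bertini's theorem we can choose $Y'$ through $x$, and $b$ exists because $\dim X\geq 2$. So $\cV_x$ is trivial. As $C$ and $x$ are arbitrary, $\cV=\bV\otimes\OFF$ for a local system $\bV$ on $X$.

Next take for $K'$ a suitable finite Galois extension of $K$. We find that $\bV$ has a lattice on a dense Zariski open subset $X^\circ\subset X_{K'}$. Let $U$ be a connected affinoid, \'etale over $X_{K'}$, on which $\bV$ has some lattice, and let $U^\circ$ be the inverse image of $X^\circ$. Then $\bV|_U$ is a representation of $\pi_1(U)$, and $\pi_1(U^\circ)\to\pi_1(U)$ is surjective by (R). So the lattice on $U^\circ$ extends uniquely to $U$. These extensions glue to a lattice on $X_{K'}$. The sum of its Galois conjugates descends to $X$.

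\smallskip
In general we may replace the divisors by multiples, since this does not change the diamond of $Y$. So let them be defined by sections $s_1,\ldots,s_c$ of very ample line bundles. Choose formal metrics on these bundles. Then $Y$ is the limit of the quasi-compact open subsets
\[W_n:=\{\|s_1\|,\ldots,\|s_c\|\le|p|^n\}.\]
By Lemma \ref{lemma:basic}(1), $\cV$ is admissible on some $W_n$. By Bertini's theorem there are sections $s_i'$ with $\|s'_i-s_i\|\le|p|^n$ such that each $X_j:=\{s'_1=\cdots=s'_j=0\}$ is smooth of codimension $j$. Then $X_c\subset W_n$, so $\cV$ is admissible on $X_c$. The first part of the proof now applies successively to $X_{c-1},\ldots,X_1,X$.
\end{proof}

\section{Filtered $F$-isocrystals}

\subsection{The bundle $\cV(\cE,\Fil)$}\label{sec:V}

From now on $K$ is finite over $\Q_p$, and $K_0$ is its maximal unramified subfield. Let $\cX$ be either a connected smooth formal scheme as in the introduction, or the completion along its closed fibre of a family as in Theorem \ref{thm:C}. Let $\overline X$ be its reduced special fibre, which is smooth over $k$, and let $X$ be its generic fibre. Let $\cE$ be an $F$-isocrystal on $\overline X$ with $\Lambda$-action, and $(E,\nabla)$ its realization on $X$. We recall the relative form of the construction in \cite[Ch.~10]{FF}; see \cite[\S2]{GR} for the period sheaves involved.

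Let $P=\Spa(R,R^+)\to X$ be affinoid perfectoid. Locally on $P$ we get a map $\Spec R^+/\varpi\to\overline X$ for some pseudo-uniformizer $\varpi$. Through its Frobenius structure, the pull-back of $\cE$ extends canonically to $R^+/p$. Its value on $A_{\rm cris}(R^+)$ is a finite projective $\varphi$-module over $B^+_{\rm cris}(R^+)$, and this defines a vector bundle on $\FF_P$. We obtain an FF-bundle $\cV(\cE)$ on $X$. Its completion along the untilt is $(E\otimes\cO\BdR^+)^{\nabla=0}$.

Now let $X'\to X$ be a map from a connected smooth rigid space, and let $\Fil$ be a Hodge filtration on $E|_{X'}$. We define $\cV(\cE,\Fil)$ as the modification of $\cV(\cE)|_{X'}$ along the untilt given by the $\BdR^+$-lattice
\[\Fil^0\bigl(E\otimes\cO\BdR\bigr)^{\nabla=0}\]
of \cite[Thm.~7.6]{Sc1}. The construction commutes with pull-backs and tensor operations. If $\cV(\cE,\Fil)\cong\bL\otimes\OFF$, then by definition $\bL$ is de Rham, with filtered connection $(E,\nabla,\Fil)$.

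\begin{lemma}\label{lemma:dictionary}
(1) If $\cV(\cE,\Fil)$ has degree $0$, its determinant is admissible.

(2) Let $\cX$ be a smooth $p$-adic formal scheme and $X'=X$. Then $(\cE,\Fil)$ is associated with $\bL$ if and only if $\cV(\cE,\Fil)\cong\bL\otimes\OFF$.
\end{lemma}

\begin{proof}
(1) Forget the action of $\Lambda$. The hypothesis says that the slope of $\det\cE$ equals the jump of the filtration on $\det E$. So the determinant is a Tate twist of a unit-root $F$-isocrystal with trivial filtration. By \cite{Cr}, such an object comes from a character $\pi_1(\overline X)\to\Z_p^\times$.

(2) An association is a filtered and Frobenius equivariant isomorphism over $\mathbb B_{\rm cris}$. By extension of scalars it gives an isomorphism of FF-bundles.

Conversely, suppose that $\cV(\cE,\Fil)\cong\bL\otimes\OFF$. At each classical point $x$ the representation $\bL_x[1/p]$ is then crystalline, with $\varphi$-module $\cE_x$ \cite[Ch.~10]{FF}. A local system on $X$ which is crystalline at all classical points is crystalline \cite{GY}. So $\bL$ is associated with some $(\cE',\Fil')$, and $\cV(\cE',\Fil')\cong\cV(\cE,\Fil)$. By the full faithfulness in \cite[Thm.~7.6]{Sc1}, this isomorphism induces a filtered horizontal isomorphism $\beta\colon E'\to E$. At every classical point $\beta$ comes from an isomorphism of $\varphi$-modules.

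Let $M$ be the $K_0$-space of maps of convergent isocrystals $\cE'\to\cE$, so that $\beta\in M\otimes_{K_0}K$. Choose $x$ with residue field unramified over $K$. Then $M$ injects into $M_x:=\Hom(\cE'_x,\cE_x)$, and inside $M_x\otimes_{K_0}K$ we have
\[\beta\in(M\otimes_{K_0}K)\cap M_x^{\varphi=1}=M^{\varphi=1}.\]
Thus $\beta$ is an isomorphism of filtered $F$-isocrystals.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}]
By Lemma \ref{lemma:dictionary}(2), a filtered $F$-isocrystal is admissible if and only if its FF-bundle is admissible. Theorem \ref{thm:A} follows from Theorem \ref{thm:family}, the condition on the determinant being supplied by Lemma \ref{lemma:dictionary}(1). Theorem \ref{thm:B} follows from Theorem \ref{thm:lefschetz}.
\end{proof}

\begin{remark}
Take on $\mathbb P^1$ a constant $F$-isocrystal of rank $2$, with $\Fil^1$ the tautological line. If the slopes are $0$ and $1$, it is admissible at all classical points but one. Taking $f$ to be the identity, we see that Theorem \ref{thm:A} needs a hypothesis such as a) or b). If both slopes are $1/2$, we get the local system of the Gross--Hopkins period map, which has no lattice \cite{dJ}. So Theorem \ref{thm:B} fails for $\cY$ of relative dimension $0$.
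\end{remark}

\subsection{Deformations over a residue disc}

We now place ourselves in the situation of Theorem \ref{thm:C}. We use two further results.

\medskip
\noindent (S) For a de Rham local system with a lattice on a smooth proper space, the Hodge--de Rham spectral sequence degenerates. Its geometric \'etale cohomology is a de Rham representation, whose $D_{\rm dR}$ is the de Rham cohomology \cite[Thm.~8.4]{Sc1}.

\medskip
\noindent (LZ) A local system on a smooth geometrically connected rigid space which is de Rham at one classical point is de Rham. The associated filtered connection commutes with pull-back \cite[Thms.~1.3 and 3.9]{LZ}.

\subsubsection{The scheme of Hodge filtrations}\label{sec:H}

Let $D'=\Spa A\subset D$ be a closed polydisc centred at the origin. By GAGA, $X_{D'}$, $E$ and the relative connection are algebraic over $A$. Consider the $\Lambda$-stable filtrations of $E$ by subbundles which satisfy Griffiths' transversality for the \emph{relative} connection. They are parametrized by a separated $A$-scheme $\mathbf H$, which is a disjoint union of locally closed subschemes of products of Quot schemes.

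A closed point $h\in\mathbf H$ gives a Hodge filtration $\Fil_h$ on a fibre $X_h$. We call $h$ \emph{good} if $\cV(\cE,\Fil_h)$ is admissible and its local system is geometrically absolutely irreducible. The point $h_0$ defined by $\Fil_0$ is good.

\begin{lemma}\label{lemma:H}
(1) The morphism $\mathbf H\to\Spec A$ is unramified at every good point.

(2) Two good $\overline K$-points with the same image in $D'(\overline K)$ are equal if they lie on the same connected component of $\mathbf H_{\overline K}$.
\end{lemma}

\begin{proof}
(1) Let $\DR$ be the filtered de Rham complex of $\cEnd_\Lambda(E)$ on $X_h$. A first order deformation of $\Fil_h$ on this fibre is a section $e$ of $\cEnd_\Lambda(E)/\Fil^0$. It preserves transversality if and only if $\nabla e\in\Fil^{-1}\otimes\Omega^1$. So the relative tangent space is the middle term of the exact sequence
\[\bH^0(\Fil^0\DR)\to\bH^0(\DR)\to\bH^0(\DR/\Fil^0\DR)\to\bH^1(\Fil^0\DR)\to\bH^1(\DR).\]
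By (S) the last map is injective. By (S) and Schur's lemma, $\bH^0(\DR)$ consists of the scalars $\Lambda\otimes_{\Q_p}K(h)$, so the first map is surjective. Hence the tangent space is zero.

(2) Enlarge $K$ so that it splits $\Lambda$ and both points are rational. Let $\bV_1$ and $\bV_2$ be the two local systems, and let $W$ be the space of $\Lambda$-linear maps $\bV_1\to\bV_2$ on the geometric fibre. The two local systems have the same connection, so $W\neq0$ by (S). Thus $W$ has dimension one over $\Lambda$, and $\bV_1\otimes_\Lambda W\cong\bV_2$.

Apply $D_{\rm dR}$, and recall from (1) that the horizontal $\Lambda$-linear automorphisms of $E$ on the fibre are scalars. We find that the two filtrations agree up to a shift on the component of $E$ belonging to each embedding $\Lambda\to K$. The ranks of the graded pieces of these components are locally constant on $\mathbf H$. So the shifts are zero.
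\end{proof}

\begin{proposition}\label{prop:extend}
If $\Fil_0$ extends to a Hodge filtration on $\widehat X$, then this filtration extends to a Hodge filtration on $X_{D'}$.
\end{proposition}

\begin{proof}
{\it Step 1: Extension over a Zariski open subset.} The formal filtration is a section of $\mathbf H$ through $h_0$ over the completion of $A$ at the origin. Together with Lemma \ref{lemma:H}(1), this shows that $\mathbf H$ is \'etale over $A$ at $h_0$. Let $\mathbf H'$ be the connected component of $h_0$ in the \'etale locus. It is geometrically connected, as it has a $K$-point. By Zariski's main theorem it is dense and open in a finite, normal, integral $A$-scheme. So its analytification $H$ is smooth, and it is connected by (R).

On $X_H$ the connection induces linear maps $\Fil^i\to(E/\Fil^{i-1})\otimes\Omega^1_{X_H/K}$, where $\Fil$ is the universal filtration. They vanish on $\widehat X$, hence everywhere. So $\Fil$ is a Hodge filtration on $X_H$. By Lemma \ref{lemma:dictionary}(1) and Theorem \ref{thm:family} b), the bundle $\cV(\cE,\Fil)$ is admissible on $X_H$, and all closed points of $\mathbf H'$ are good. Let $\bV$ be its local system. By Lemma \ref{lemma:H}(2), the \'etale map $\mathbf H'\to\Spec A$ is an open immersion.

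It remains to show that every classical point $u\in D'$ lies in $H$. Enlarging $K$, we may assume that $u$ is rational and that $f$ has a section. Let $\Delta\subset D'$ be the disc cut out by the line through $0$ and $u$. Then $\Delta^\circ:=\Delta\cap H$ is the complement of a finite set in $\Delta$.

\medskip
{\it Step 2: The adjoint local system extends over $\Delta$.} Let $\Pi$ be the fundamental group of a geometric fibre over $\Delta^\circ$. Its image in $\pi_1(X_{\Delta^\circ})$ is normal. Indeed, right exactness of the homotopy sequence is a statement about Stein factorizations of finite \'etale covers, and these can be formed locally on the base.

By (R) the map $\pi_1(X_{\Delta^\circ})\to\pi_1(X_\Delta)$ is surjective. Let $N$ be its kernel. By Lemma \ref{lemma:pi1}(1), $\Pi$ injects into $\pi_1(X_\Delta)$. So $N$ and $\Pi$ are normal subgroups with trivial intersection, and they commute. By Schur's lemma $N$ acts on $\bV$ by scalars. Hence $\cEnd_\Lambda(\bV)$ extends to a local system on $X_\Delta$. By (LZ) this extension is de Rham. Let $E^{\rm ad}$ be its filtered connection.

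\medskip
{\it Step 3: The filtration extends over $\Delta$.} On $X_{\Delta^\circ}$ we have a filtered horizontal isomorphism $\gamma\colon E^{\rm ad}\to\cEnd_\Lambda(E)$. The maps $E^{\rm ad}\to\cEnd_\Lambda(E)$ which are horizontal relative to $\Delta$ form a coherent sheaf with connection on $\Delta$. This connection is trivial on a small disc around each classical point. So its horizontal section $\gamma$ extends across the punctures. The same holds for $\gamma^{-1}$.

Thus the filtration induced by $\Fil$ on $\cEnd_\Lambda(E)$ extends to a filtration by subbundles on $X_\Delta$. The map which sends a flag of given type in $E$ to the induced flag in $\cEnd_\Lambda(E)$ is a closed immersion of flag bundles. As $X_{\Delta^\circ}$ is Zariski dense in the reduced space $X_\Delta$, the filtration $\Fil$ itself extends to $X_\Delta$. By density the extension is a Hodge filtration.

\medskip
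{\it Step 4: Conclusion.} The extended filtration defines a point $h\in\mathbf H$ above $u$, which lies in the closure of $\mathbf H'$. By Theorem \ref{thm:family} b), applied over $\Delta$, the point $h$ is good. So $\mathbf H$ is unramified over $A$ at $h$. The map of local rings $A_u\to\cO_{\mathbf H,h}$ is injective, because $\mathbf H'$ dominates $\Spec A$. An injective unramified map from a normal local ring is \'etale \cite[18.10.1]{EGA}. Hence $h$ lies in the \'etale locus, and therefore in $\mathbf H'$.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:C}}

The implication iii) $\Rightarrow$ ii) is clear.

Assume ii), with $U$ a polydisc. By (LZ) the extension of $\bL_0[1/p]$ is de Rham, and its filtered connection restricts to $(E,\nabla,\Fil_0)$ on $X_0$. In characteristic $0$ an integrable connection on $\widehat X$ is determined by its restriction to $X_0$. So this connection is identified with $(E,\nabla)$ on $\widehat X$, and i) follows.

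Assume i). Proposition \ref{prop:extend} extends the formal filtration over every closed polydisc $D'\subset D$. These extensions agree on $\widehat X$, so they glue to a Hodge filtration $\Fil$ on $X$. The bundle $\cV(\cE,\Fil)$ restricts to $\bL_0\otimes\OFF$ on $X_0$. By Lemma \ref{lemma:dictionary}(1) and Theorem \ref{thm:family} b), it is isomorphic to $\bL\otimes\OFF$ for an $\cO_\Lambda$-local system $\bL$ on $X$. Then $\bL|_{X_0}$ is isogenous to $\bL_0$, and $\bL$ is de Rham with connection $(E,\nabla)$. By Lemma \ref{lemma:dictionary}(2), it is crystalline with $F$-isocrystal $\cE$ on every classical fibre. This is iii). \qed

\section{List of Symbols}

\noindent $\FF_P$, $\OFF$ the relative Fargues--Fontaine curve and its structure sheaf, \S\ref{sec:FF}

\noindent $B(\cW)$ the sheaf of fibrewise sections of an FF-bundle, \S\ref{sec:sections}

\noindent $\widetilde S$ the universal pro-finite \'etale cover, \S\ref{sec:covers}

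\noindent $\Pi$ the fundamental group of a geometric fibre, \S\ref{sec:covers}

\noindent $\hO$, $\BdR^+$ period sheaves, \S\ref{sec:line}

\noindent $\cV(\cE)$, $\cV(\cE,\Fil)$ the FF-bundles of a (filtered) $F$-isocrystal, \S\ref{sec:V}

\noindent $\mathbf H$ the scheme of Hodge filtrations, \S\ref{sec:H}

\begin{thebibliography}{ALBM}

\bibitem[AI]{AI} F.~Andreatta, A.~Iovita: {\em Semistable sheaves and comparison isomorphisms in the semistable case}. Rend. Semin. Mat. Univ. Padova {\bf 128} (2012), 131--285.

\bibitem[ALB]{ALB} J.~Ansch\"utz, A.-C.~Le Bras: {\em A Fourier transform for Banach--Colmez spaces}. arXiv:2111.11116.

\bibitem[ALBM]{ALBM} J.~Ansch\"utz, A.-C.~Le Bras, L.~Mann: {\em A 6-functor formalism for solid quasi-coherent sheaves on the Fargues--Fontaine curve}. arXiv:2412.20968.

\bibitem[Br]{Br} O.~Brinon: {\em Repr\'esentations $p$-adiques cristallines et de de Rham dans le cas relatif}. M\'em. Soc. Math. Fr. {\bf 112} (2008).

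\bibitem[CF]{CF} P.~Colmez, J.-M.~Fontaine: {\em Construction des repr\'esentations $p$-adiques semi-stables}. Invent. Math. {\bf 140} (2000), 1--43.

\bibitem[Cr]{Cr} R.~Crew: {\em $F$-isocrystals and $p$-adic representations}. Proc. Sympos. Pure Math. {\bf 46}, Part 2 (1987), 111--138.

\bibitem[dJ]{dJ} A.~J.~de Jong: {\em \'Etale fundamental groups of non-Archimedean analytic spaces}. Compositio Math. {\bf 97} (1995), 89--118.

\bibitem[EGA]{EGA} A.~Grothendieck: {\em \'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie}. Publ. Math. IH\'ES {\bf 32} (1967).

\bibitem[Fa1]{Fa1} G.~Faltings: {\em Crystalline cohomology and $p$-adic Galois-representations}. In ``Algebraic analysis, geometry, and number theory'', Johns Hopkins Univ. Press (1989), 25--80.

\bibitem[Fa2]{Fa2} G.~Faltings: {\em A $p$-adic Simpson correspondence}. Adv. Math. {\bf 198} (2005), 847--862.

\bibitem[FF]{FF} L.~Fargues, J.-M.~Fontaine: {\em Courbes et fibr\'es vectoriels en th\'eorie de Hodge $p$-adique}. Ast\'erisque {\bf 406} (2018).

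\bibitem[FS]{FS} L.~Fargues, P.~Scholze: {\em Geometrization of the local Langlands correspondence}. arXiv:2102.13459.

\bibitem[GR]{GR} H.~Guo, E.~Reinecke: {\em A prismatic approach to crystalline local systems}. Invent. Math. {\bf 236} (2024).

\bibitem[GY]{GY} H.~Guo, Z.~Yang: {\em Pointwise criteria of $p$-adic local systems}. arXiv:2409.19742.

\bibitem[Ha]{Ha} U.~Hartl: {\em On a conjecture of Rapoport and Zink}. Invent. Math. {\bf 193} (2013), 627--696.

\bibitem[He1]{He1} B.~Heuer: {\em Line bundles on rigid spaces in the $v$-topology}. Forum Math. Sigma {\bf 10} (2022); numbering as in arXiv:2012.07918.

\bibitem[He2]{He2} B.~Heuer: {\em A $p$-adic Simpson correspondence for smooth proper rigid varieties}. Invent. Math. {\bf 240} (2025).

\bibitem[KL]{KL} K.~S.~Kedlaya, R.~Liu: {\em Relative $p$-adic Hodge theory: foundations}. Ast\'erisque {\bf 371} (2015).

\bibitem[Ko]{Ko} U.~K\"opf: {\em \"Uber eigentliche Familien algebraischer Variet\"aten \"uber affinoiden R\"aumen}. Schr. Math. Inst. Univ. M\"unster (2) {\bf 7} (1974).

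\bibitem[KYZ1]{KYZ1} R.~Krishnamoorthy, J.~Yang, K.~Zuo: {\em A Lefschetz theorem for crystalline representations}. arXiv:2003.08906.

\bibitem[KYZ2]{KYZ2} R.~Krishnamoorthy, J.~Yang, K.~Zuo: {\em Deformation theory of periodic Higgs--de Rham flows}. arXiv:2005.00579.

\bibitem[La]{La} S.~G.~Langton: {\em Valuative criteria for families of vector bundles on algebraic varieties}. Ann. of Math. {\bf 101} (1975), 88--110.

\bibitem[LL]{LL} Y.~H.~J.~Lam, D.~Litt: {\em Algebraicity and integrality of solutions to differential equations}. arXiv:2501.13175.

\bibitem[LNRZ]{LNRZ} S.~Li, W.~Nizio\l, E.~Reinecke, B.~Zavyalov: {\em Poincar\'e duality for pro-\'etale $\mathbf Q_p$-local systems}. arXiv:2609.12110.

\bibitem[LZ]{LZ} R.~Liu, X.~Zhu: {\em Rigidity and a Riemann--Hilbert correspondence for $p$-adic local systems}. Invent. Math. {\bf 207} (2017), 291--343.

\bibitem[Lu]{Lu} W.~L\"utkebohmert: {\em Der Satz von Remmert--Stein in der nichtarchimedischen Funktionentheorie}. Math. Z. {\bf 139} (1974), 69--84.

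\bibitem[Sc1]{Sc1} P.~Scholze: {\em $p$-adic Hodge theory for rigid-analytic varieties}. Forum Math. Pi {\bf 1} (2013); corrigendum, {\bf 4} (2016).

\bibitem[Sc2]{Sc2} P.~Scholze: {\em \'Etale cohomology of diamonds}. arXiv:1709.07343.

\bibitem[SGA1]{SGA1} A.~Grothendieck: {\em Rev\^etements \'etales et groupe fondamental}. Lecture Notes in Math. {\bf 224} (1971).

\bibitem[Si]{Si} C.~Simpson: {\em Higgs bundles and local systems}. Publ. Math. IH\'ES {\bf 75} (1992), 5--95.

\bibitem[SW]{SW} P.~Scholze, J.~Weinstein: {\em Berkeley lectures on $p$-adic geometry}. Ann. of Math. Studies {\bf 207} (2020).

\bibitem[Th]{Th} A.~Thuillier: {\em Th\'eorie du potentiel sur les courbes en g\'eom\'etrie analytique non archim\'edienne. Applications \`a la th\'eorie d'Arakelov}. Thesis, Universit\'e de Rennes 1 (2005).

\end{thebibliography}
\end{document}
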